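\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\p}[1]{\medskip\noindent\emph{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{The planar part of the homology of the Torelli group}
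\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classes in the $k$th integral homology of the genus $g$ Torelli group that are supported in the complement of a cut system span a finitely generated group whenever $k\le 2g-4$. This range is sharp, and it is twice the range in which the full homology is known to be finitely generated. In particular, the abelian cycles of multitwists span a finitely generated group in every degree except $2g-3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S_g$ is a closed oriented surface of genus $g\ge2$, and homology has integer coefficients. We write $H=\HH_1(S_g)$, with intersection form $\omega$. The \emph{Torelli group} $\cI_g$ is the kernel of the surjection $\Mod(S_g)\to\Sp(H)$, so each $\HH_k(\cI_g)$ is an $\Sp(H)$--module. Curves are simple, closed and essential, and are taken up to isotopy. A \emph{multicurve} is a set of distinct disjoint curves. It is \emph{nonseparating} if its complement is connected.

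\p{Finite generation}
It is an old problem to decide which of the groups $\HH_k(\cI_g)$ are finitely generated; see \cite[Problem 2.9]{Kirby} and \cite[Problem 5.11]{Farb}. They vanish for $k>3g-5$, and they are infinitely generated for $2g-3\le k\le 3g-5$ \cite{Mess,BBM,GaiInf}. At the other end, Minahan \cite{Minahan} showed that the complex of homologous curves is $(g-3)$--acyclic, and Gaifullin \cite{GaiStable} deduced that $\HH_k(\cI_g)$ is finitely generated for $k\le g-2$. This leaves the degrees
\[
g-1\le k\le 2g-4.
\]
The only case in this range that we know to be settled in the literature is $\HH_2(\cI_3)$, which Gaifullin \cite{GaiThree} recently proved to be finitely generated.

\p{Planar classes}
For a nonseparating multicurve $\tau$, let $\cI_\tau\le\cI_g$ be the subgroup fixing each curve of $\tau$. A \emph{cut system} is a nonseparating multicurve with $g$ curves, so its complement is planar. We call a class in $\HH_k(\cI_g)$ \emph{planar} if it lies in the image of $\HH_k(\cI_\sigma)$ for some cut system $\sigma$. Let $\bP_k(g)\le\HH_k(\cI_g)$ be the subgroup generated by all planar classes. Our main result covers the whole of the remaining range.

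\begin{theorem}\label{mainthm}
Let $g\ge2$ and $k\le 2g-4$. Then $\bP_k(g)$ is a finitely generated abelian group.
\end{theorem}

\noindent The groups $\HH_k(\cI_\sigma)$ are not finitely generated in general, and there are infinitely many $\cI_g$--orbits of cut systems. The theorem says that all but finitely many of the resulting generators become redundant in $\cI_g$.

\p{Application of Theorem~\ref{mainthm} to abelian cycles}
The Dehn twists about the curves of a multicurve generate a free abelian group. Its intersection with $\cI_g$ is generated by separating twists and bounding pair maps, and has rank at most $2g-3$ \cite{Vautaw}. Let $\bA_k(g)\le\HH_k(\cI_g)$ be generated by the images of the $k$th homology of all these intersections. This is the span of the \emph{abelian cycles of multitwists}. Such cycles are planar, and they are the classes that Gaifullin \cite{GaiInf} used to show that $\HH_{2g-3}(\cI_g)$ is infinitely generated. We obtain a complete answer for them.

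\begin{corollary}\label{abcor}
Let $g\ge2$ and $k\ge 0$. Then $\bA_k(g)$ is finitely generated if and only if $k\ne 2g-3$. In particular, the range in Theorem~\ref{mainthm} is sharp for every $g$.
\end{corollary}

\noindent For $k\le g-2$, both finiteness statements follow from \cite{GaiStable}. In that range, abelian cycles of separating twists were treated earlier by Vladimirov; see \cite{Vlad} and the introduction of \cite{GaiStable}. The case $(g,k)=(3,2)$ is due to Gaifullin, and occupies the first two of the three parts of \cite{GaiThree}.

\p{What we do not prove}
We do not show that the whole group $\HH_k(\cI_g)$ is finitely generated for $k\le2g-4$. Theorem~\ref{mainthm} shows that planar classes cannot give a counterexample, and it reduces the problem to the following question.

\begin{question}
Is $\HH_k(\cI_g)/\bP_k(g)$ finitely generated for all $k\le 2g-4$?
\end{question}

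\subsection{The strategy of the proof of Theorem~\ref{mainthm}}
The outline is that of \cite{GaiStable,GaiThree}. One finds polynomial relations for the action of symplectic transvections, and then applies Tavgen's bounded generation theorem. In genus three, Gaifullin finds the relations by computing differentials in a spectral sequence for $\cI_\sigma$, and converts them by explicit calculations in $\Sp_6(\Z)$. We replace these two steps by arguments that work in every genus and degree.

Let $y$ be a class supported in the complement of a cut system $\{e_1,\dots,e_g\}$.
\begin{itemize}
\item We construct a $(2g-5)$--connected complex of curves disjoint from $e_2,\dots,e_g$. Its action gives a relation on $y$ that involves many commuting transvections at once.
\item We remove the handles from this relation one at a time. The point is that the homology of the stabilizer of $g-1$ curves is finitely generated over a nilpotent group normalized by $\SL_2(\Z)$. Moving the relation by $\SL_2(\Z)$ produces relations for noncommuting elements, and these force a shorter relation.
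\end{itemize}

\subsection{The complex of linked curves}\label{introcomplex}
Orient the $e_i$ and set $a_i=[e_i]\in H$. For $2\le m\le g$, a \emph{parent function} on $\{2,\dots,m\}$ is a function $P$ with $P(2)=1$ and $2\le P(i)<i$ for $i\ge3$. Set
\[
\cA(P)=\bigl\{a_i+a_{P(i)}+u \;:\; 2\le i\le m,\ u\in\langle a_{i+1},\dots,a_m\rangle\bigr\}.
\]
For $m=g$ we will define a \emph{complex of linked curves}, whose vertices have homology classes in $\pm\cA(P)$. Proposition~\ref{connprop} says that it is homotopy equivalent to a wedge of $(2g-4)$--spheres. By allowing a family of homology classes in place of a single one, we gain two degrees of connectivity for each handle, where the complex of homologous curves gains one. The price is that the complex is preserved only by $\cI_{\{e_2,\dots,e_g\}}$ and not by $\cI_g$. This is why our results concern planar classes.

\subsection{Outline of the paper}
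Section~\ref{algsection} collects algebraic facts about transvections. Section~\ref{complexsection} determines the homotopy type of the complex of linked curves. Section~\ref{stabsection} derives three properties of planar classes. Section~\ref{elimsection} shows that a vector with these properties, in any $\Sp(H)$--module, has a finitely generated span. Section~\ref{finalsection} completes the proofs.

\section{Some terminology and facts about transvections}\label{algsection}

For $x\in H$, and for $x,x'\in H$ with $\omega(x,x')=0$, define elements of $\Sp(H)$ by
\[
t_x(z)=z+\omega(z,x)x,\qquad s(x,x')(z)=z+\omega(z,x)x'+\omega(z,x')x.
\]
We choose the direction of Dehn twists so that $T_c$ induces $t_{[c]}$. We have
\begin{equation}\label{tformula}
t_{x+x'}=t_x\,t_{x'}\,s(x,x'),\qquad s(x,x)=t_x^2,\qquad t_{dx}=t_x^{d^2}.
\end{equation}
For an isotropic subgroup $V\le H$, let $Z(V)$ be the group generated by the $t_v$ with $v\in V$. It is finitely generated and abelian, and $s\colon V\times V\to Z(V)$ is symmetric and bilinear.

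\p{Heisenberg groups}
Let $T\le H$ be a rank two subgroup on which $\omega$ is unimodular. We regard $\SL(T)$ as the subgroup of $\Sp(H)$ acting trivially on $T^\perp$. For an isotropic subgroup $V\le T^\perp$, let $\cH(V,T)$ be generated by $Z(V)$ and the elements $s(v,\ell)$ with $v\in V$ and $\ell\in T$. Direct calculation shows that $Z(V)$ is central in $\cH(V,T)$, that $s$ induces a surjection $V\otimes T\to\cH(V,T)/Z(V)$, and that
\begin{equation}\label{commformula}
\bigl[s(v,\ell),s(v',\ell')\bigr]=s(v,v')^{\pm\omega(\ell,\ell')}.
\end{equation}
Thus $\cH(V,T)$ is finitely generated and nilpotent. The group $\SL(T)$ centralizes $Z(V)$ and normalizes $\cH(V,T)$, with $\gamma s(v,\ell)\gamma^{-1}=s(v,\gamma\ell)$. For $0\neq\ell\in T$, set
\[
A_\ell=Z(V)\cdot\{s(v,\ell):v\in V\}.
\]
This is an abelian normal subgroup of $\cH(V,T)$.

The \emph{slope} of $\ell$ is the line it spans in $T\otimes\Q$. If $\ell$ and $\ell'$ have different slopes, then $A_\ell A_{\ell'}$ has finite index in $\cH(V,T)$. Given finite sets of slopes $E$ and $F$, there is $\delta\in\SL(T)$ with $\delta F\cap E=\emptyset$: take a large power of a hyperbolic element.

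\p{Finite vectors}
A vector $y$ in a $G$--module is \emph{$G$--finite} if $\Z[G]y$ is a finitely generated abelian group. For $u\in G$ we say \emph{$u$--finite} in place of $\langle u\rangle$--finite. A module is \emph{locally finite} for $G$ if all of its vectors are $G$--finite. The following facts are immediate.
\begin{itemize}
\item A vector that is finite for each of finitely many commuting elements is finite for the group they generate.
\item If $G=G_1G_2\cdots G_r$ as a set, then a $G$--module that is locally finite for each subgroup $G_i$ is locally finite for $G$.
\item A vector that is finite for a subgroup of finite index in $G$ is $G$--finite.
\end{itemize}
We will also use Hall's theorem that the integral group ring of a finitely generated nilpotent group is Noetherian \cite{Hall}.

The next lemma is a form of Gaifullin's observation in \cite{GaiStable,GaiThree}.

\begin{lemma}\label{tavgenlemma}
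A vector in an $\Sp(H)$--module that is $t_x$--finite for every $x\in H$ is $\Sp(H)$--finite.
\end{lemma}

\begin{proof}
The vectors with this property form a submodule, because the set of all $t_x$ is closed under conjugation. By Tavgen's theorem \cite{Tavgen}, in the form stated in \cite{GaiStable}, there are $x_1,\dots,x_r\in H$ with $\Sp(H)=\langle t_{x_1}\rangle\cdots\langle t_{x_r}\rangle$. So this submodule is locally finite for $\Sp(H)$.
\end{proof}

\begin{lemma}\label{twoslopelemma}
Let $\cH=\cH(V,T)$, let $y$ be a vector in an $\Sp(H)$--module, and set $N=\Z[\cH]\,\Z[\SL(T)]\,y$. Suppose that $N$ is finitely generated over $\Z[\cH]$, and that $y$ is $A_e$--finite for some nonzero $e\in T$. Then $N$ is a finitely generated abelian group.
\end{lemma}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_r\in\SL(T)$ so that the $\gamma_iy$ generate $N$ over $\Z[\cH]$. The vector $\gamma_iy$ is finite for the normal subgroup $A_{\gamma_ie}$, so $\Z[\cH]\gamma_iy$ is locally finite for $A_{\gamma_ie}$. Taking partial sums gives a finite filtration of $N$ by $\cH$--submodules in which each factor is locally finite for some $A_{\gamma_ie}$.

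Choose $\delta\in\SL(T)$ so that no $\delta\gamma_je$ has the same slope as any $\gamma_ie$. Since $\delta$ normalizes $\cH$ and preserves $N$, the vectors $\delta\gamma_jy$ also generate $N$. They give a second filtration. Refine the first filtration by the second. Each factor is now locally finite for some $A_\ell$ and some $A_{\ell'}$ of different slopes, and hence for $\cH$. Each factor is also finitely generated over the Noetherian ring $\Z[\cH]$, so it is a finitely generated abelian group.
\end{proof}

\section{The complex of linked curves}\label{complexsection}

Fix an oriented cut system $e_1,\dots,e_g$ with classes $a_1,\dots,a_g$, and a parent function $P$ on $\{2,\dots,g\}$.

\p{The surfaces}
Let $\Sigma_g=S_g\setminus(e_2\cup\dots\cup e_g)$, a torus with $2g-2$ punctures. Let $p_i$ and $q_i$ be the punctures on the left and right of $e_i$. For $2\le m\le g$, let $\Sigma_m$ be obtained from $\Sigma_g$ by filling in $p_i$ and $q_i$ for all $i>m$. An oriented curve on $\Sigma_m$ has a well-defined \emph{class} in $H/\langle a_{m+1},\dots,a_g\rangle$. We write $\cC(\Sigma)$ for the curve complex of a punctured surface $\Sigma$. Its vertices are the essential nonperipheral curves, and its simplices are the multicurves.

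\p{The complexes}
We define full subcomplexes $\cC_m\subseteq\cC(\Sigma_m)$ by induction. The vertices of $\cC_2$ are the curves of class $\pm(a_1+a_2)$. For $m\ge3$, consider two full subcomplexes of $\cC(\Sigma_m)$.
\begin{itemize}
\item The vertices of $\cE_m$ are the curves that become vertices of $\cC_{m-1}$ when $p_m$ and $q_m$ are filled in.
\item The vertices of $\cD_m$ are the curves bounding a disc whose set of punctures is exactly $\{p_m,p_{P(m)}\}$ or exactly $\{q_m,q_{P(m)}\}$.
\end{itemize}
A vertex of $\cD_m$ becomes peripheral in $\Sigma_{m-1}$, so the two vertex sets are disjoint. Let $\cC_m$ be the full subcomplex on their union. The \emph{complex of linked curves} is $\cC_P=\cC_g$.

\begin{prop}\label{connprop}
The complex $\cC_P$ has the following properties.
\begin{enumerate}
\item Every vertex has its homology class in $\pm\cA(P)$.
\item It is preserved by every mapping class that fixes the oriented curves $e_2,\dots,e_g$ and the class $a_1$.
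\item It is homotopy equivalent to a wedge of $(2g-4)$--spheres. In particular, it is $(2g-5)$--connected.
\end{enumerate}
\end{prop}

\noindent We will prove (3) by showing that $\cC_m\simeq\cC_{m-1}*\cD_m$. Joins arise in a similar way when one puncture is added in the work of Harer \cite{Harer} and of Minahan \cite[Section 6]{Minahan}. Here we add two punctures at once. We need two lemmas, the first of which is due to Kent--Leininger--Schleimer.

\begin{lemma}\label{klslemma}
Let $\Sigma$ be a punctured surface of negative Euler characteristic, let $z\in\Sigma$, and let $Y\subseteq\cC(\Sigma)$ be a full subcomplex. Let $\widehat Y\subseteq\cC(\Sigma\setminus\{z\})$ be the full subcomplex on the curves that become vertices of $Y$ when $z$ is filled in. Then $\widehat Y\to Y$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By \cite[Section 7]{KLS}, the fiber over an interior point of a simplex $\tau$ is the tree dual to the lifts of $\tau$ in the universal cover of $\Sigma$. A vertex of this tree records the region containing $z$, and an edge records two parallel copies of a curve with $z$ between them. A simplicial map whose fibers over barycenters are contractible is a homotopy equivalence \cite[Section 2]{HV}.
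\end{proof}

\begin{lemma}\label{graphlemma}
For $m\ge3$, the complex $\cD_m$ is a nonempty connected graph.
\end{lemma}

\begin{proof}
Write $p,q,p',q'$ for $p_m,q_m,p_{P(m)},q_{P(m)}$. The vertices of $\cD_m$ correspond to arcs from $p$ to $p'$ and arcs from $q$ to $q'$. Two vertices are adjacent exactly when they are disjoint arcs of different types. So $\cD_m$ is a nonempty bipartite graph without isolated vertices. The pure mapping class group $\PMod(\Sigma_m)$ is transitive on the arcs of each type.

Fix an arc $\alpha$ from $p$ to $p'$, and let $\Gamma\le\PMod(\Sigma_m)$ be the stabilizer of its component. Following Putman \cite{Putman}, it is enough to show that $\Gamma=\PMod(\Sigma_m)$. Note that $\Gamma$ contains the stabilizer of $\alpha$ and of each neighbor of $\alpha$.

The stabilizer of $\alpha$ surjects onto $\PMod(\Sigma_m\cup\{p\})$. By the Birman exact sequence, it remains to show that $\Gamma$ contains the point-pushing subgroup $\pi_1(\Sigma_m\cup\{p\},p)$. Since the genus is positive, this subgroup is generated by nonseparating simple loops $\gamma$ that meet $\alpha$ only at $p$. The complement of $\alpha\cup\gamma$ is connected, so it contains an arc $\beta$ from $q$ to $q'$. Pushing $p$ along $\gamma$ fixes the neighbor $\beta$ of $\alpha$, and therefore lies in $\Gamma$.
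\end{proof}

\begin{proof}[Proof of Proposition~\ref{connprop}]
A vertex of $\cD_m$ has class $\pm(a_m+a_{P(m)})$. The class of a vertex of $\cE_m$ agrees modulo $a_m$ with that of a vertex of $\cC_{m-1}$. This gives (1) by induction.

A mapping class as in (2) acts on each $\Sigma_m$ as a pure mapping class, compatibly with filling in punctures. It preserves $\cC_2$ and every $\cD_m$. This gives (2).

For (3), we show by induction that $\cC_m$ is homotopy equivalent to a wedge of $(2m-4)$--spheres.

\p{Base case}
Sliding $e_1$ across a puncture of $\Sigma_2$ gives a vertex of $\cC_2$. Two disjoint vertices cut the torus into two annuli. Since their classes agree up to sign, one of the annuli contains no puncture, and the two vertices are equal. So $\cC_2$ is a nonempty discrete set.

\p{Inductive step}
Let $m\ge3$. Two applications of Lemma~\ref{klslemma} show that $\cE_m\to\cC_{m-1}$ is a homotopy equivalence. For a simplex $\rho$ of $\cD_m$, let $\cE_\rho\subseteq\cE_m$ be the full subcomplex on the curves disjoint from $\rho$.

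Collapse each disc bounded by a curve of $\rho$ to a puncture. The result is $\Sigma_{m-1}$ with one extra puncture if $\rho$ is a vertex, and is $\Sigma_{m-1}$ if $\rho$ is an edge. Under this identification, $\cE_\rho$ is the full preimage of $\cC_{m-1}$. So $\cE_\rho\to\cC_{m-1}$ is a homotopy equivalence in the first case, by Lemma~\ref{klslemma}, and an isomorphism in the second. Hence each inclusion $\cE_\rho\to\cE_m$ is a homotopy equivalence.

We obtain $\cC_m$ from $\cE_m$ by attaching $\rho*\cE_\rho$ along $\partial\rho*\cE_\rho$, first for all vertices $\rho$ of $\cD_m$ and then for all edges. The join $\cD_m*\cE_m$ is obtained in the same way, with $\cE_m$ in place of each $\cE_\rho$. The gluing lemma for homotopy equivalences gives
\[
\cC_m\simeq\cD_m*\cE_m\simeq\cD_m*\cC_{m-1}.
\]
By Lemma~\ref{graphlemma}, $\cD_m$ is homotopy equivalent to a wedge of circles. Joining with it raises the dimension of the spheres by two.
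\end{proof}

\section{The homology of stabilizers}\label{stabsection}

Let $\sigma=\{e_1,\dots,e_g\}$ be as above. Extend it to a geometric symplectic basis, and let $a_1,b_1,\dots,a_g,b_g$ be the resulting basis of $H$. Set
\[
L=\langle a_1,\dots,a_g\rangle,\qquad T_i=\langle a_i,b_i\rangle,\qquad V_i=\langle a_j:j\ne i\rangle,\qquad \cH_i=\cH(V_i,T_i),
\]
and let $\sigma_i=\sigma\setminus\{e_i\}$. Write $\Fix(V)$ for the pointwise stabilizer of $V$ in $\Sp(H)$. Then
\[
\Fix(L)=Z(L),\qquad \Fix(V_i)=\cH_i\rtimes\SL(T_i),
\]
and $\cH_i$ is the kernel of the action of $\Fix(V_i)$ on $V_i^\perp/V_i$. For $\tau\subseteq\sigma$, let $\Mod_\tau\le\Mod(S_g)$ be the subgroup fixing each oriented curve of $\tau$.

\begin{lemma}\label{fglemma}
We have $\Mod_\sigma/\cI_\sigma=\Fix(L)$ and $\Mod_{\sigma_i}/\cI_{\sigma_i}=\Fix(V_i)$. For every $k$, the module $\HH_k(\cI_\sigma)$ is finitely generated over $\Z[Z(L)]$, and $\HH_k(\cI_{\sigma_i})$ is finitely generated over $\Z[\cH_i]$.
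\end{lemma}

\begin{proof}
The group $Z(L)$ is generated by the transvections in the classes $a_j$ and $a_j+a_{j'}$. These classes are represented by curves that can be made disjoint from $\sigma$. To generate $\Fix(V_i)$ we add the classes $b_i$ and $b_i+a_j$ for $j\neq i$, which are represented by curves disjoint from $\sigma_i$. This proves the first statement.

The group $\Mod_\tau$ is a central extension of $\PMod(S_g\setminus\tau)$ by $\Z^{|\tau|}$ \cite[Section 3.6]{FM}. The surface $S_g\setminus\sigma$ is a punctured sphere. So by the Birman exact sequence, $\Mod_\sigma$ is an iterated extension of finitely generated free groups.

The surface $S_g\setminus\sigma_i$ is a punctured torus. The preimage $G_i\le\Mod_{\sigma_i}$ of $\cH_i$ is the kernel of the map to $\SL_2(\Z)$ given by filling in all punctures but one. So $G_i$ is also an iterated extension of finitely generated free groups.

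In particular, both groups are of type $\mathrm{FP}_\infty$. By Shapiro's lemma, $\HH_*(\cI_{\sigma_i})=\HH_*(G_i;\Z[\cH_i])$ is the homology of a complex of finitely generated modules over the Noetherian ring $\Z[\cH_i]$. The same argument applies to $\HH_*(\cI_\sigma)$.
\end{proof}

\noindent The next lemma applies Gaifullin's argument for the complex of homologous curves \cite[Section 3]{GaiStable} to the complex of linked curves.

\begin{lemma}\label{relationlemma}
Let $k\le2g-4$, and let $P$ be a parent function on $\{2,\dots,g\}$. Every element of $\HH_k(\cI_{\sigma_1})$ is annihilated by a product of elements $t_c-1$ with $c\in\cA(P)$.
\end{lemma}

\begin{proof}
Write $J=\cI_{\sigma_1}$, and let $G\le\Mod_{\sigma_1}$ be the preimage of $Z(L)$. Then $G/J=Z(L)$, and $G$ acts on $\cC_P$ by Proposition~\ref{connprop}. Call a $Z(L)$--module \emph{negligible} if each of its elements is annihilated by a product as in the statement. Since $Z(L)$ is abelian, negligible modules are closed under sums, submodules, quotients and extensions.

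An element of $\cI_g$ that preserves a multicurve fixes each of its curves \cite[Chapter 1]{Ivanov}. So $J$ acts on $\cC_P$ without rotations, and we have a spectral sequence of $Z(L)$--modules \cite[Section VII.7]{Brown}
\[
E^1_{p,q}=\bigoplus_{\rho}\HH_q(J_\rho)\ \Longrightarrow\ \HH^J_{p+q}(\cC_P).
\]
Here $\rho$ runs over representatives of the $J$--orbits of $p$--simplices, and $J_\rho$ is the stabilizer.

Let $c$ be a vertex of $\rho$. The twist $T_c$ lies in $G$, fixes $\rho$ pointwise, and centralizes $J_\rho$. So $t_{[c]}$ acts as the identity on the summand indexed by $\rho$, and $[c]\in\pm\cA(P)$. Therefore each $E^1_{p,q}$ is negligible, and so is $\HH_k^J(\cC_P)$. Since $\cC_P$ is $(2g-5)$--connected, the equivariant map $\HH^J_k(\cC_P)\to\HH_k(J)$ is onto for $k\le2g-4$.
\end{proof}

\begin{prop}\label{propertiesprop}
Let $k\le2g-4$, and let $y$ lie in the image of $\HH_k(\cI_\sigma)\to\HH_k(\cI_g)$. Then the following hold.
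\begin{enumerate}
\item[(a)] We have $t_{a_i}y=y$ for all $i$.
\item[(b)] For each $i$, the module $N_i=\Z[\cH_i]\,\Z[\SL(T_i)]\,y$ is finitely generated over $\Z[\cH_i]$.
\item[(c)] For every ordering of the indices $1,\dots,g$ and every parent function $P$ on $\{2,\dots,g\}$, the vector $y$ is annihilated by a product of elements $t_c-1$ with $c\in\cA(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $T_{e_i}$ centralizes $\cI_\sigma$. Since $\cI_\sigma\le\cI_{\sigma_i}$, the class $y$ lies in the image of $\HH_k(\cI_{\sigma_i})$ for every $i$. By Lemma~\ref{fglemma}, this image is invariant under $\Fix(V_i)$ and finitely generated over $\Z[\cH_i]$. It contains $N_i$, so (b) follows from Hall's theorem. Part (c) is Lemma~\ref{relationlemma}, applied after reordering the curves of $\sigma$.
\end{proof}

\section{Eliminating handles}\label{elimsection}

This section is purely algebraic. Its goal is the following.

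\begin{prop}\label{elimprop}
Let $y$ be a vector in an $\Sp(H)$--module that satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Proposition~\ref{propertiesprop}. Then $y$ is $\Sp(H)$--finite.
\end{prop}

\noindent For a parent function $P$ on $\{2,\dots,m\}$, let $\cS(P)$ be the multiplicative set generated by the elements $t_c^n-1$ with $c\in\cA(P)$ and $n\ge1$. Consider the statement
\begin{quote}
$R(m)$: for every ordering of the indices $1,\dots,g$ and every parent function $P$ on $\{2,\dots,m\}$, some element of $\cS(P)$ annihilates $y$.
\end{quote}
Condition (c) gives $R(g)$. We will descend to $R(2)$.

\subsection{Torsion in simple modules}
Let $\cH=\cH(V,T)$. Let $\cS\subseteq\Z[Z(V)]$ be a multiplicative set, and let $X$ be a simple module over $\cS^{-1}\Z[\cH]$. By Schur's lemma, the central subring $\Z[Z(V)]$ acts on $X$ through a field $K$ of endomorphisms. Let $\chi\colon Z(V)\to K^\times$ be the resulting character.

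For $u\in\cH$, we say that $X$ is \emph{$u$--torsion} if each vector of $X$ is annihilated by a nonzero Laurent polynomial in $u$ over $K$. The following determinant argument is standard for modules over quantum tori; compare \cite{BG}.

\begin{lemma}\label{torsionlemma}
Let $v,v'\in V$ and $\ell,\ell'\in T$.
\begin{enumerate}
\item If a nonzero Laurent polynomial in $s(v,\ell)$ over $K$ annihilates some nonzero vector, then $X$ is $s(v,\ell)$--torsion.
\item If $X$ is $s(v,\ell)$--torsion and $s(v',\ell')$--torsion, and $\omega(\ell,\ell')\ne0$, then $\chi(s(v,v'))$ is a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=s(v,\ell)$ and $u'=s(v',\ell')$. Every conjugate of $u$ in $\cH$ acts on $X$ as a scalar multiple of $u$. So the vectors annihilated by some nonzero Laurent polynomial in $u$ form a submodule, and (1) follows from simplicity.

For (2), formula \eqref{commformula} shows that $[u,u']$ acts as the scalar $\zeta=\chi(s(v,v'))^{\pm\omega(\ell,\ell')}$. Fix a nonzero $w\in X$. The $K$--span of the vectors $u^i(u')^jw$ has finite dimension $d\geq 1$ and is invariant under $u$ and $u'$. Taking the determinant of the commutator gives $\zeta^d=1$.
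\end{proof}

\subsection{Removing one handle}

\begin{lemma}\label{steplemma}
Let $3\le m\le g$, and suppose that $y$ satisfies \textup{(a)} and \textup{(b)}. Then $R(m)$ implies $R(m-1)$.
\end{lemma}

\begin{proof}
Fix an ordering of the indices and a parent function $P$ on $\{2,\dots,m-1\}$. Write
\[
V=V_m,\qquad T=T_m,\qquad e=a_m,\qquad \cH=\cH_m,\qquad N=N_m,\qquad \cS=\cS(P).
\]
Since $\cA(P)\subseteq V$, the set $\cS$ is central in $\Z[\cH]$. It is enough to prove that $\cS^{-1}N=0$.

Suppose not. By (b), the module $\cS^{-1}N$ is finitely generated, so it has a simple quotient $X$. Let $K$ and $\chi$ be as above. The elements of $\cS$ act invertibly on $X$, so
\begin{equation}\label{generic}
\chi(t_v)\text{ is not a root of unity for any }v\in\cA(P).
\end{equation}
For $i\ne m$, the element $t_{a_i}$ fixes $y$ and commutes with $\cH$ and $\SL(T)$. So it acts trivially on $N$, and $\chi(t_{a_i})=1$.

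\p{Infinitely many slopes}
Let $\Lambda$ be the set of slopes of the vectors $\gamma e$, where $\gamma\in\SL(T)$ is such that $\gamma y$ has nonzero image in $X$. We claim that $\Lambda$ is infinite. Choose generators $\gamma_1y,\dots,\gamma_ry$ for $N$ over $\Z[\cH]$. For every $\delta\in\SL(T)$, the vectors $\delta\gamma_1y,\dots,\delta\gamma_ry$ also generate $N$, so one of them has nonzero image in $X$. We can choose $\delta$ so that the slopes of all the $\delta\gamma_ie$ avoid any given finite set. This proves the claim.

\p{Two relations}
Let $\{j,j'\}=\{2,3\}$ if $m\ge4$, and let $\{j,j'\}=\{1,2\}$ if $m=3$. Since $P(2)=1$, and $P(3)=2$ when $m\geq4$, we have $a_j+a_{j'}\in\cA(P)$.

Fix $i\in\{j,j'\}$. By $R(m)$, the vector $y$ is annihilated by a product of elements $t_{v+de}^n-1$, where in each factor either
\[
v\in\cA(P)\text{ and }d\in\Z,\qquad\text{or}\qquad v=a_i\text{ and }d=1.
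\]
Indeed, if $i\ge2$ we extend $P$ by setting $P(m)=i$. If $i=1$, then $m=3$. In that case we first exchange the indices $1$ and $2$, which does not change $\cA(P)=\{a_1+a_2\}$.

All of these factors commute with $t_e$, and $t_ey=y$. By \eqref{tformula}, we may replace $t_{v+de}$ by $t_v\,s(v,e)^d$. Applying $\gamma\in\SL(T)$, we find that $\gamma y$ is annihilated by the product of the elements
\begin{equation}\label{factors}
\bigl(t_v\,s(v,\gamma e)^d\bigr)^n-1\ \in\ \Z[\cH].
\end{equation}
The finite list of triples $(v,d,n)$ depends on $i$, but not on $\gamma$.

\p{The contradiction}
Suppose that $\gamma y$ has nonzero image in $X$. Then one of the factors \eqref{factors} has a nonzero kernel on $X$. By \eqref{generic}, this factor has $d\ne0$, so it acts as a nonzero Laurent polynomial in $s(v,\gamma e)$. By Lemma~\ref{torsionlemma}(1), the module $X$ is $s(v,\gamma e)$--torsion for some $v$ in the list.

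A given $v\in\cA(P)$ can arise in this way for at most one slope. Otherwise Lemma~\ref{torsionlemma}(2) would show that $\chi(s(v,v))=\chi(t_v)^2$ is a root of unity, contrary to \eqref{generic}. So for all but finitely many slopes in $\Lambda$, the vector that arises is $v=a_i$.

This holds both for $i=j$ and for $i=j'$. Since $\Lambda$ is infinite, there are $\ell,\ell'\in T$ of different slopes such that $X$ is $s(a_j,\ell)$--torsion and $s(a_{j'},\ell')$--torsion. By Lemma~\ref{torsionlemma}(2),
\[
\chi(t_{a_j+a_{j'}})=\chi(t_{a_j})\,\chi(t_{a_{j'}})\,\chi\bigl(s(a_j,a_{j'})\bigr)=\chi\bigl(s(a_j,a_{j'})\bigr)
\]
is a root of unity. This contradicts \eqref{generic}.
\end{proof}

\subsection{Passing to all transvections}

\begin{proof}[Proof of Proposition~\ref{elimprop}]
By (c) and Lemma~\ref{steplemma}, the statement $R(2)$ holds. So for all $i\ne j$, the vector $y$ is annihilated by a product of elements $t_{a_i+a_j}^n-1$. Such a product is a monic polynomial in $t_{a_i+a_j}$ with constant term $\pm1$, so $y$ is $t_{a_i+a_j}$--finite. Together with (a), this shows that $y$ is $Z(L)$--finite.

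The subgroup $A_{a_i}\le\cH_i$ lies in $Z(L)$. By (b) and Lemma~\ref{twoslopelemma}, each $N_i$ is a finitely generated abelian group. In particular, $y$ is $\SL(T_i)$--finite, and it is $s(a_j,x_i)$--finite for all $j\ne i$ and $x_i\in T_i$.

Now fix $i\ne j$ and $x_i\in T_i$. We apply Lemma~\ref{twoslopelemma} again, with $V=\langle x_i\rangle$, $T=T_j$ and $e=a_j$. Its first hypothesis holds because $y$ is $\SL(T_j)$--finite. The second holds because $A_e$ is generated by the commuting elements $t_{x_i}\in\SL(T_i)$ and $s(x_i,a_j)$, and $y$ is finite for both. We conclude that $y$ is $s(x_i,x_j)$--finite for every $x_j\in T_j$.

Finally, let $x\in H$, and write $x=x_1+\dots+x_g$ with $x_i\in T_i$. The $x_i$ span an isotropic subgroup, so \eqref{tformula} gives
\[
t_x=\prod_i t_{x_i}\prod_{i<j}s(x_i,x_j).
\]
The factors commute, and $y$ is finite for each of them. So $y$ is $t_x$--finite for every $x$, and Lemma~\ref{tavgenlemma} completes the proof.
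\end{proof}

\section{Completing the proofs}\label{finalsection}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix a cut system $\sigma$. The group $\Mod(S_g)$ is transitive on cut systems, so $\bP_k(g)$ is the $\Sp(H)$--submodule generated by the image of $\HH_k(\cI_\sigma)$. By Lemma~\ref{fglemma}, this image is generated over $\Z[Z(L)]$ by finitely many classes $y_1,\dots,y_r$. Hence
\[
\bP_k(g)=\Z[\Sp(H)]y_1+\dots+\Z[\Sp(H)]y_r.
\]
By Propositions~\ref{propertiesprop} and~\ref{elimprop}, each summand is a finitely generated abelian group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{abcor}]
Every multicurve extends to a pants decomposition. The curves outside a spanning tree of the dual graph form a cut system, and the twists about the original multicurve fix this cut system. So $\bA_k(g)\le\bP_k(g)$, and Theorem~\ref{mainthm} settles the case $k\le2g-4$.

For $k>2g-3$ we have $\bA_k(g)=0$, by Vautaw's bound on the rank \cite{Vautaw}.

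For $g=2$, Mess \cite{Mess} showed that $\cI_2$ is free on infinitely many separating twists, so $\bA_1(2)$ has infinite rank. For $g\ge3$, Gaifullin \cite{GaiInf} constructed infinitely many linearly independent abelian cycles of separating twists and bounding pair maps in $\HH_{2g-3}(\cI_g)$. So $\bA_{2g-3}(g)$ and $\bP_{2g-3}(g)$ have infinite rank for every $g\ge2$.
\end{proof}

\end{document}
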